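\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Et}{\widetilde{\mathbf{E}}^+}
\newcommand{\At}{\widetilde{\mathbf{A}}^+_F}
\newcommand{\ALK}{\mathbf{A}^+_{L/K}}
\newcommand{\ACD}{\mathbf{A}^{\mathrm{CD}}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\ps}[1]{[\![#1]\!]}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
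\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{Cohen rings for norm fields by comparison of towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be an infinite, strictly APF extension of a finite extension $K$ of $\Q_p$.
We give a short proof of the two main theorems of Cais and Davis on lifting the norm
field of $L/K$: there is a canonical and functorial subring $\ALK\subseteq\At$ whose
reduction lies in the norm field, and for a $\varphi$-iterate extension it is a power
series ring which recovers the norm field up to a finite purely inseparable extension.
The main step is an elementary comparison between two towers of subfields of $L$. It
needs no estimates for Herbrand functions and no Witt vectors of characteristic zero
rings. We adjust the original definition of $\ALK$ in two places, and show by example
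that the theorems fail for the unadjusted ring.
\end{abstract}

\maketitle

\section{Introduction}

Fix finite extensions $K/F/\Q_p$, a uniformizer $\pi$ of $F$, and an infinite, strictly
arithmetically profinite (APF) extension $L/K$. Fontaine and Wintenberger \cite{Win}
attach to $L/K$ its \emph{norm field} $X_K(L)$, a local field of characteristic $p$
with the same absolute Galois group as $L$. To study $p$-adic representations by means
of this field, one must lift it to characteristic zero along with its Frobenius. Lifts
were written down by hand for the cyclotomic tower \cite{Fon90}, for Lubin--Tate towers
\cite{KR}, and for the Kummer tower (see \cite{Kis}). Cais and Davis \cite{CD} then
proposed a single canonical construction covering all three. The purpose of this note
is to give a short proof of their two main theorems.\footnote{All statements about
\cite{CD}, and all numbered references to it, concern the arXiv version of December 2013.}

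Let $q$ be the order of the residue field $k_F$ of $F$, let $k$ be the residue field of
$L$, and let $A_K(L)$ be the valuation ring of $X_K(L)$. This is a subring of
$\Et:=\varprojlim_{x\mapsto x^p}\cO_{\Kbar}/(p)$. Put
\[
\Lambda:=W(k)\otimes_{W(k_F)}\cO_F\ \subseteq\ \At:=W(\Et)\otimes_{W(k_F)}\cO_F .
\]

\begin{theorem}[{cf.\ \cite[Theorem 1.2]{CD}}]\label{thm:general}
Attached to $F$ and $L/K$ is a canonical $\Lambda$-subalgebra $\ALK\subseteq\At$ with
the following properties.
\begin{enumerate}
\item It is weakly closed, and $\pi$-adically separated and complete.
\item The $q$-power Frobenius $\Fr$ of $\At$ maps it into itself.
\item The map $\ALK/\pi\ALK\to\Et$ is injective, and its image is a $k$-subalgebra of
$A_K(L)$.
\item Let $\tau:L\to L'$ be a $K$-embedding of strictly APF extensions such that
$L'/\tau(L)$ is finite, with wild ramification degree a power of $q$. Then $\tau$
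induces an embedding $\ALK\to\bA^+_{L'/K}$ which agrees modulo $\pi$ with the induced
map of norm fields. These embeddings respect composition; in particular $\Aut(L/K)$
acts on $\ALK$.
\end{enumerate}
\end{theorem}

The substance of the matter is that this ring is large for the following extensions.

\begin{definition}[{\cite[Definition 1.3]{CD}}]\label{def:iterate}
Let $\varphi\in x\cO_F\ps{x}$ be congruent to $x^q$ modulo $\pi$. The strictly APF
extension $L/K$ is \emph{$\varphi$-iterate} if $L=\bigcup_n K(\pi_n)$, where $\pi_0$ is
a uniformizer of $K$ and the $\pi_n$ are elements of the maximal ideal of
$\cO_{\Kbar}$ with $\varphi(\pi_{n+1})=\pi_n$.
\end{definition}

\begin{theorem}[{cf.\ \cite[Theorem 1.4]{CD}}]\label{thm:iterate}
Suppose that $L/K$ is $\varphi$-iterate. There are a uniformizer $\bar w$ of $A_K(L)$
and integers $d,e\ge0$ such that:
\begin{enumerate}
\item some $u\in\ALK$ reduces to $\bar w^{q^d}$ modulo $\pi$;
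\item $\ALK=\Lambda\ps{y}$ for an element $y$ which reduces to $\bar w^{p^e}$.
\end{enumerate}
Hence $\ALK\simeq\Lambda\ps{u}$, and $X_K(L)$ is finite and purely inseparable over
$\Frac(\ALK/\pi\ALK)$.
\end{theorem}

As in \cite{CD}, where it comes from Corollary 5.10, the isomorphism with
$\Lambda\ps{u}$ is a noncanonical one: the generator is an element $y$ whose reduction
has least positive valuation. When $q=p$ one may take $u=y$.

Our ring is easy to describe. Let $K_1\subset K_2\subset\cdots$ be the tower of
elementary subextensions of $L/K$, let $K_{(n)}$ be its first member of degree greater
than $q^{n-1}$ over $K_1$, and let $\theta$ be Fontaine's map. Then
\begin{equation}\label{eq:ring}
\ALK=\{x\in\At\ :\ \theta(\Fr^{-n}x)\in K_{(n)}\ \text{for all sufficiently large } n\}.
\end{equation}
This is \cite[Definition 5.4]{CD} written in ghost components, with two changes: degrees
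are rounded up to powers of $q$ rather than down, and finitely many $n$ are ignored.
For the unmodified ring, Theorem~\ref{thm:general}(3) and the isomorphism with a power
series ring can both fail; see Examples~\ref{ex:round} and~\ref{ex:cusp}.

The difficulty in Theorem~\ref{thm:iterate} is to compare the canonical fields $K_m$
with the explicit fields $K(\pi_n)$. In \cite[7.2--7.12]{CD} this is done by a chain of
estimates for ramification groups of Galois closures and for Herbrand functions. We use
instead one congruence, which both towers visibly satisfy, and we prove in
Proposition~\ref{prop:compare} that any two towers satisfying it interleave with
bounded index. The reason is that an automorphism which is nearly trivial on one layer
of such a tower is more nearly trivial on the layer below, and so is trivial a bounded
number of layers further down. Formula \eqref{eq:ring} also makes the generalized Witt
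vectors and their inverse limits \cite[\S\S2--3]{CD} unnecessary.

Several ingredients come from earlier work. The idea of cutting out a ring by means of
the elementary tower, and the proof of functoriality by linear disjointness, are those
of \cite{CD}. The lift in Lemma~\ref{lem:lift} is Colmez's \cite[Lemme 9.3]{Col}; it
was applied to iterate towers by Berger \cite{Ber} and by Cais and Liu
\cite[\S2.1]{CL}. Closest to our point of view is \cite[Theorem 4.3]{Ber}, which, for
Galois towers defined by a polynomial, describes the ring generated by this lift through
the conditions $\theta(\Fr^{-n}x)\in K(\pi_n)$. The proof of
\cite[Proposition 5.6]{Ber} contains an approximation argument akin to ours, inside the
single tower $K(\pi_n)$. Conditions on towers similar to Definition~\ref{def:tight}
appear in the work of Scholl \cite{Sch} and of Cais, Davis and Lubin \cite{CDL}.
The latter also show that the APF hypothesis in Definition~\ref{def:iterate} is
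automatic. We reprove whatever we use from these papers. The outside facts on which the
two theorems rest are the standard ones listed in Section~\ref{sec:background}.

\begin{notation}
All algebraic extensions of $K$ lie in a fixed algebraic closure $\Kbar$, with
completion $\Cp$ and valuation $v$ normalized by $v(p)=1$. We write
$G_E:=\Gal(\Kbar/E)$. Congruences between elements of $\cO_{\Cp}$ are taken in
$\cO_{\Cp}$. The reduction of $x\in\At$ modulo $\pi$ is denoted $\bar x$.
\end{notation}

\section{Period rings and norm rings}\label{sec:background}

We first recall Fontaine's rings \cite[\S1]{Fon94}. The ring $\Et$ is a perfect,
complete valuation ring. There is a multiplicative map $\Et\to\cO_{\Cp}$,
$x\mapsto x^\sharp$, which is additive modulo $p$. The valuation is
$v(x):=v(x^\sharp)$, and $x\mapsto((x^{1/q^n})^\sharp)_n$ identifies $\Et$ with
$\varprojlim_{x\mapsto x^q}\cO_{\Cp}/(\pi)$.

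The ring $\At$ is a $\pi$-adically separated and complete domain with
$\At/(\pi)=\Et$. It is also separated and complete for the weak topology, which is the
$(\pi,z)$-adic topology for any $z$ with $0<v(\bar z)<\infty$. For such $z$, the
evaluation map $\Lambda\ps{X}\to\At$ is injective, because it is so modulo $\pi$; its
image is written $\Lambda\ps{z}$. The Frobenius $\Fr$ is a continuous $\cO_F$-linear
automorphism which lifts $x\mapsto x^q$ and commutes with $G_K$. The map
$\theta(\sum[x_i]\pi^i)=\sum x_i^\sharp\pi^i$ is a continuous, $G_K$-equivariant
homomorphism of $\cO_F$-algebras $\At\to\cO_{\Cp}$. Setting
$\theta_n:=\theta\circ\Fr^{-n}$ for $n\in\Z$, we have
\begin{equation}\label{eq:theta}
\theta_n(x)\equiv(\bar x^{1/q^n})^\sharp \bmod \pi .
\end{equation}
If $\bar x\ne0$, this gives $v(\theta_n(x))=q^{-n}v(\bar x)$ for large $n$. After
dividing by a power of $\pi$, we deduce that
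\begin{equation}\label{eq:nonzero}
x\neq0\quad\Longrightarrow\quad\theta_n(x)\ne0\ \text{ for all sufficiently large } n.
\end{equation}

Next we recall what we need from \cite{Win}. For $s>0$ let $\Omega_s$ be the fixed field
of the upper ramification group $G_K^s$; it is Galois over $K$. The APF condition says
that the fields $L_s:=L\cap\Omega_s$, whose union is $L$, are finite over $K$. The
distinct $L_s$ form the \emph{elementary tower} $K_1\subsetneq K_2\subsetneq\cdots$.
Here $K_1$ is the maximal tamely ramified subextension, so finite subextensions of
$L/K_1$ are totally ramified of $p$-power degree. Each step has a \emph{level} $i_m>0$:
every $K_m$-conjugate $\varpi'\ne\varpi$ of a uniformizer $\varpi$ of $K_{m+1}$
satisfies $v(\varpi'-\varpi)=(i_m+1)v(\varpi)$. Strictness means
\cite[1.3, 1.4.1]{Win} that
\begin{equation}\label{eq:strict}
\inf_m\ i_m/[K_{m+1}:K]>0 .
\end{equation}

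The ring $A_K(L)$ consists of the norm-compatible families $x=(x_E)$, with
$x_E\in\cO_E$ and $E$ running over the finite subextensions of $L/K_1$. It equals
$k\ps{t}$ for a norm-compatible family of uniformizers $t=(t_E)$, which we fix
\cite[2.1.3]{Win}. We regard it as a subring of $\Et$ through the continuous embedding
of $k$-algebras \cite[4.2]{Win} given by
\begin{equation}\label{eq:embed}
(x^{1/p^n})^\sharp=\lim_E x_E^{[E:K_1]/p^n}\qquad(n\ge0).
\end{equation}
Finally, for $L'/L$ finite, the map of norm fields $x\mapsto x'$ is defined by
$x'_{E'}=x_{L\cap E'}$ for those large $E'$ with $L\otimes_{L\cap E'}E'=L'$
\cite[3.1.1]{Win}.

\section{Tight towers}\label{sec:towers}

\begin{definition}\label{def:tight}
Let $E_0\subsetneq E_1\subsetneq\cdots$ be finite extensions of $K_1$ with union $L$.
The tower $E_\bullet$ is \emph{tight} if there is a constant $c>0$ such that
\[
v(\sigma x-x)\ge c\qquad\text{for all } i,\ \text{all } \sigma\in G_{E_i}
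\text{ and all } x\in\cO_{E_{i+1}}.
\]
We always take $c\le v(\pi)$, and we put $\mfa:=\{x\in\cO_{\Cp}:v(x)\ge c\}$.
\end{definition}

It is enough to test the inequality on a uniformizer of $E_{i+1}$, since this generates
$\cO_{E_{i+1}}$ over $\cO_{K_1}$. By \eqref{eq:strict}, the elementary tower is tight.

The first lemma is the classical bound on the different \cite[III, \S6]{Ser}. It is used
in the same way to bound degrees in \cite[Proposition 3.11]{CDL}.

\begin{lemma}\label{lem:different}
Let $E'/E$ be a totally ramified extension of degree $N$, with $E/\Q_p$ finite, and let
$\varpi$ be a uniformizer of $E'$. If $v(\sigma\varpi-\varpi)\ge c$ for all
$\sigma\in G_E$, then $(N-1)c<1+\log_pN$. In particular:
\begin{enumerate}
\item if $c\ge2$, then $E'=E$;
\item in a tight tower, the degrees $[E_{i+1}:E_i]$ are bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f=\sum a_jX^j$ be the minimal polynomial of $\varpi$ over $E$. The nonzero terms
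$ja_j\varpi^{j-1}$ of $f'(\varpi)$ have distinct valuations, so
\[
(N-1)c\le v(f'(\varpi))\le v(N\varpi^{N-1})<\log_pN+1.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:approx}
Let $E_\bullet$ be tight and put $N_i:=[E_i:K_1]$.
\begin{enumerate}
\item We have $t_{E_i}\equiv(t^{1/N_i})^\sharp\bmod\mfa$ for all $i$.
\item If $x\in\Et$ and $(x^{1/N_i})^\sharp\in\cO_{E_i}+\mfa$ for infinitely many $i$,
then $x\in k\ps{t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $t_{E_j}$ is the product of the $E_j$-conjugates of $t_{E_{j+1}}$, and these
are all congruent modulo $\mfa$. Hence $t_{E_i}\equiv t_{E_j}^{N_j/N_i}$ for $j\ge i$,
and (1) follows from \eqref{eq:embed}.

The ring homomorphism $\Et\to\cO_{\Cp}/\mfa$, $z\mapsto(z^{1/N_i})^\sharp$, sends $t$ to
$t_{E_i}$ and sends $k$ onto its Teichm\"uller representatives. It therefore maps $k[t]$
onto the image of $\cO_{E_i}$. So in (2), for infinitely many $i$ there is
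$x_i\in k[t]$ with $v(x-x_i)\ge cN_i$. As $k\ps{t}$ is closed, it contains $x$.
\end{proof}

The following proposition is the heart of the proof.

\begin{proposition}\label{prop:compare}
Let $E_\bullet$ and $E'_\bullet$ be tight towers in $L$. There is a constant $C$ such that
\[
[E'_j:K_1]\ge C\,[E_i:K_1]\quad\Longrightarrow\quad E_i\subseteq E'_j .
\]
\end{proposition}

\begin{proof}
Take a constant $c$ valid for both towers, an element $\alpha\in L$ with
$0<v(\alpha)\le c$, and an integer $r$ with $rv(\alpha)\ge2$. Note that $\alpha$ divides
$p$. Discarding finitely many layers only affects $C$, so we may assume that $\alpha$
lies in every layer of both towers. By Lemma~\ref{lem:approx}(1), if $E$ and $E'$ are
layers of either tower with $[E:K_1]\le[E':K_1]$, then
\begin{equation}\label{eq:power}
t_E\equiv t_{E'}^{[E':K_1]/[E:K_1]}\bmod\alpha .
\end{equation}
By Lemma~\ref{lem:different}(2), we may choose $C$ with $[E_{i+r}:E_i]\le C$ for all $i$.

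Say that $\sigma\in G_{K_1}$ is \emph{trivial modulo $\alpha^s$ on $E$} if
$\sigma x\equiv x\bmod\alpha^s$ for all $x\in\cO_E$, or equivalently for $x=t_E$. Such
$\sigma$ form a subgroup containing $G_E$.

Now suppose that $[E'_j:K_1]\ge C[E_i:K_1]$, and let $\sigma\in G_{E'_j}$. Then
$\sigma\alpha=\alpha$, and \eqref{eq:power} for the pair $E_{i+r}$, $E'_j$ shows that
$\sigma$ is trivial modulo $\alpha$ on $E_{i+r}$. Assume that $\sigma$ is trivial modulo
$\alpha^s$ on $E_{l+1}$, with $s\ge1$. By \eqref{eq:power} we can write
$t_{E_l}=a^p+\alpha b$ with $a,b\in\cO_{E_{l+1}}$, and then
\[
\sigma t_{E_l}-t_{E_l}=\bigl((\sigma a)^p-a^p\bigr)+\alpha(\sigma b-b)
\equiv0\bmod\alpha^{s+1}.
\]
So $\sigma$ is trivial modulo $\alpha^{s+1}$ on $E_l$. After $r$ steps, $\sigma$ is
trivial modulo $\alpha^{r+1}$ on $E_i$. The same is then true of every element of the
group generated by $G_{E'_j}$ and $G_{E_i}$, which is $G_{E_i\cap E'_j}$.
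Lemma~\ref{lem:different}(1) gives $E_i=E_i\cap E'_j$.
\end{proof}

\section{The ring \texorpdfstring{$\ALK$}{A(L/K)}}

\begin{definition}\label{def:ring}
For a tight tower $E_\bullet$, let $E_{(n)}$ be its first layer of degree greater than
$q^{n-1}$ over $K_1$, and put
\[
\bA(E_\bullet):=\{x\in\At\ :\ \theta_n(x)\in E_{(n)}
\text{ for all sufficiently large }n\}.
\]
We define $\ALK$ to be the ring attached in this way to the elementary tower.
\end{definition}

Parts (1)--(3) of Theorem~\ref{thm:general} hold for every tight tower:

\begin{proposition}\label{prop:ring}
The set $A:=\bA(E_\bullet)$ is a $\Lambda$-subalgebra of $\At$ with
$\Fr(A)\subseteq A$. Moreover:
\begin{enumerate}
\item $G_L$ acts trivially on $A$, and $A=\At\cap\Frac(A)$;
\item $A/\pi A$ injects into $\Et$, with image contained in $k\ps{t}$;
\item $A$ is weakly closed, and $\pi$-adically separated and complete.
\end{enumerate}
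\end{proposition}

\begin{proof}
The first sentence holds because $\theta_n(\Lambda)\subseteq K_1$,
$\theta_n\circ\Fr=\theta_{n-1}$ and $E_{(n-1)}\subseteq E_{(n)}$. For (1), apply
\eqref{eq:nonzero} first to $\sigma x-x$, with $\sigma\in G_L$ and $x\in A$, and then to
the denominator of a fraction. In particular $A\cap\pi^j\At=\pi^jA$ for all $j$, which
gives the injectivity in (2).

There are infinitely many $n$ for which $N:=[E_{(n)}:K_1]$ divides $q^n$, namely all $n$
such that some layer has degree in $(q^{n-1},q^n]$. Let $x\in A$, and take such an $n$,
sufficiently large. Raising \eqref{eq:theta} to the power $q^n/N$ gives
$(\bar x^{1/N})^\sharp\in\cO_{E_{(n)}}+\mfa$. Thus $\bar x\in k\ps{t}$ by
Lemma~\ref{lem:approx}(2), which proves (2).

For (3), write $A$ as the increasing union of the $\Lambda$-algebras
\[
A_s:=\{x\in\At:\theta_n(x)\in E_{(n)}\text{ for all }n\ge s\}.
\]
They are weakly closed, as each $E_{(n)}$ is closed in $\Cp$. Their images in $k\ps{t}$
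are eventually constant. Indeed, either all the images equal $k$, or some $A_s$ contains
an element $z$ with $0<v(\bar z)<\infty$. In the second case $A_s$ contains
$\Lambda\ps{z}$, and from then on the images are submodules of the noetherian
$k\ps{\bar z}$-module $k\ps{t}$. So for some $s$ we have $A=A_s+\pi A$, hence
$A=A_s+\pi^jA$ for all $j$, and hence $A=A_s$ because $A_s$ is closed. A weakly closed
set is $\pi$-adically closed, and $A\cap\pi^j\At=\pi^jA$, so $A$ is $\pi$-adically
separated and complete.
\end{proof}

\section{Functoriality}

\begin{proof}[Proof of Theorem~$\ref{thm:general}(4)$]
Suppose first that $\tau$ is an inclusion $L\subseteq L'$, and mark objects attached to
$L'$ with a prime. The wild ramification degree is $[L':L]/[K'_1:K_1]$; call it $q^b$.
Since $\Omega_s/K$ is Galois, $L$ and $\Omega_s$ are linearly disjoint over $L_s$. For
large $s$ we also have $LL'_s=L'$, and therefore
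\begin{equation}\label{eq:degree}
L\otimes_{L_s}L'_s=L'\qquad\text{and}\qquad [L'_s:K'_1]=q^b\,[L_s:K_1].
\end{equation}
If $n$ is large, then $K'_{(n+b)}=L'_s$ with $s$ large. By \eqref{eq:degree} we get
$[L_s:K_1]>q^{n-1}$, so $K_{(n)}\subseteq L_s\subseteq K'_{(n+b)}$. As
$\theta_{n+b}\circ\Fr^b=\theta_n$, it follows that $\Fr^b$ embeds $\ALK$ in
$\bA^+_{L'/K}$. The map of norm fields satisfies $x'_{L'_s}=x_{L_s}$ for large $s$. By
\eqref{eq:embed} and \eqref{eq:degree} it is $x\mapsto x^{q^b}$ inside $\Et$, and this
is the reduction of $\Fr^b$.

In general, extend $\tau$ to $\tilde\tau\in G_K$. This automorphism preserves each
$\Omega_s$ and commutes with each $\theta_n$, so it carries $\ALK$ onto
$\bA^+_{\tau(L)/K}$. By \eqref{eq:embed} it induces the natural isomorphism
$A_K(L)\to A_K(\tau(L))$. The required embedding is $\Fr^b\circ\tilde\tau$. It is
independent of the choice of $\tilde\tau$ by Proposition~\ref{prop:ring}(1). It respects
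composition because wild degrees multiply and $\Fr$ commutes with $G_K$.
\end{proof}

\section{Lifting a uniformizer for \texorpdfstring{$\varphi$}{phi}-iterate extensions}

Let $L/K$ be $\varphi$-iterate and put $P_n:=K(\pi_n)$. By Weierstrass preparation and
induction, $\pi_{n+1}$ is a root of an Eisenstein polynomial of degree $q$ over $P_n$.
Thus $P_n/K$ is totally ramified of degree $q^n$ with uniformizer $\pi_n$, and $K_1=K$.
For $\sigma\in G_{P_n}$ we have
\[
(\sigma\pi_{n+1}-\pi_{n+1})^q\equiv\varphi(\sigma\pi_{n+1})-\varphi(\pi_{n+1})=0
\bmod\pi .
\]
Hence $P_\bullet$ is tight, and $P_{(n)}=P_n$.

\begin{lemma}[{cf.\ \cite[Lemme 9.3]{Col}, \cite[Theorem 4.3]{Ber}}]\label{lem:lift}
There is $w\in\At$ with $\Fr(w)=\varphi(w)$ and $\theta_n(w)=\pi_n$ for all $n\ge0$. Its
reduction is a uniformizer of $A_K(L)$, and $\bA(P_\bullet)=\Lambda\ps{w}$.
\end{lemma}

\begin{proof}
The series $(\varphi(X)-\varphi(Y))/(X-Y)$ is congruent to $(X-Y)^{q-1}$ modulo $\pi$.
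So for $j\ge1$, and topologically nilpotent $a,b$ in $\At$ or in $\cO_{\Cp}$,
\begin{equation}\label{eq:contract}
a\equiv b\bmod\pi^j\quad\Longrightarrow\quad\varphi(a)\equiv\varphi(b)\bmod\pi^{j+1}.
\end{equation}
Let $\bar w:=(\pi_n)_n\in\varprojlim_{x\mapsto x^q}\cO_{\Cp}/(\pi)=\Et$. By
\eqref{eq:contract}, the map $\Fr^{-1}\circ\varphi$ is a $\pi$-adic contraction of the
set of lifts of $\bar w$ to $\At$. Let $w$ be its fixed point. Then
$\varphi(\theta_{n+1}(w))=\theta_n(w)$, and $\theta_n(w)\equiv\pi_n\bmod\pi$ for all
$n\ge0$ by \eqref{eq:theta}. By \eqref{eq:contract} these congruences hold modulo every
power of $\pi$, so $\theta_n(w)=\pi_n$.

Thus $w\in\bA(P_\bullet)$, and Proposition~\ref{prop:ring} gives $\bar w\in k\ps{t}$.
Since $v(\bar w)=v(\pi_0)=v(t)$, we have $k\ps{\bar w}=k\ps{t}$. By the same
proposition, $\Lambda\ps{w}\subseteq\bA(P_\bullet)$ is an inclusion of $\pi$-adically
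separated and complete rings which is surjective modulo $\pi$. It is therefore an
equality.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:iterate}$]
Write $A:=\ALK$. For $n\ge0$ the ratios $[K_{(n)}:K]/q^n$ exceed $1/q$, and they are
bounded above by Lemma~\ref{lem:different}(2). Applying Proposition~\ref{prop:compare}
in both directions, we find $d\ge0$ with
\begin{equation}\label{eq:interleave}
P_{n-d}\subseteq K_{(n)}\subseteq P_{n+d}\qquad\text{for all }n\ge d.
\end{equation}
Put $u:=\Fr^d(w)$ and $T:=\Fr^{-d}(w)$. By Lemma~\ref{lem:lift} and
\eqref{eq:interleave},
\[
\Lambda\ps{u}\subseteq A\subseteq B:=\Lambda\ps{T}.
\]
Since $\bar u=\bar w^{q^d}$, this proves (1), as well as the assertion on inseparability.

For (2) we imitate the classical proof of L\"uroth's theorem. Recall that, by
Weierstrass division, if $z\in B$ and $\bar z=\bar T^N$ with $N\ge1$, then
$1,T,\dots,T^{N-1}$ is a basis of $B$ over $\Lambda\ps{z}$. We have $\bar u=\bar T^Q$
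with $Q:=q^{2d}$. Expanding $(T^Q-u)/\pi$ in the basis for $z=u$, we see that $T$ is a
root of a monic $g\in A[X]$ with $\bar g=X^Q-\bar u=(X-\bar T)^Q$.

Let $f$ be the minimal polynomial of $T$ over $\Frac(A)$, and let $N$ be its degree. As
$B$ is integrally closed, the monic polynomials $f$ and $g/f$ lie in $B[X]$. Hence
$\bar f=(X-\bar T)^N$, and $f\in A[X]$ by Proposition~\ref{prop:ring}(1). The element
$y:=(-1)^Nf(0)$ of $A$ thus satisfies $\bar y=\bar T^N$, and
$\Lambda\ps{y}\subseteq A$ because $A$ is closed. The elements $1,T,\dots,T^{N-1}$ span
$B$ over $\Lambda\ps{y}$ and are linearly independent over $A$. This forces
$A=\Lambda\ps{y}$.

Finally, $k\ps{\bar u}\subseteq k\ps{\bar y}\subseteq k\ps{\bar w}$ gives
$q^d\mid N\mid Q$. So $\bar y=\bar w^{p^e}$ with $p^e=N/q^d$.
\end{proof}

The proofs are now complete. We end by comparing $\ALK$ with the ring originally defined
in \cite{CD}, which we denote by $\ACD$.

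\begin{remark}
In \cite[\S3]{CD} an element $x\in\At$ is represented by a sequence of Witt vectors over
$\cO_{\Cp}$, the $j$-th of which has ghost components
$\theta_j(x),\theta_{j-1}(x),\dots$. A Witt vector has its components in $K_m$ exactly
when its ghost components lie there. So \cite[Definition 5.4]{CD} reads
\[
\ACD=\{x\in\At:\theta_n(x)\in K_m\text{ for all } n\in\Z,\ m\ge1
\text{ with }q^n\le[K_m:K_1]\}.
\]
Our argument also gives Theorem~\ref{thm:iterate}(1) for this ring: since
$\theta_n(u)\in K$ for $n\le d$, \eqref{eq:interleave} shows that
$\Lambda\ps{u}\subseteq\ACD$. When $q=p$ we have moreover $\ACD\subseteq\ALK$. The next
two examples explain why we work with $\ALK$.
\end{remark}

\begin{example}\label{ex:round}
\emph{The reduction of $\ACD$ need not lie in $A_K(L)$.} Take $q=p^2$. Let
$(\lambda_n)_{n\in\Z}$ be a compatible system of torsion points for the Lubin--Tate
series $\pi x+x^q$, with $\lambda_0=0\ne\lambda_1$. Let $L=\bigcup F(\lambda_n)$, and
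let $K$ lie strictly between $F(\lambda_1)$ and $F(\lambda_2)$. Then $K_1=K$, and for
$m\ge2$ the field $K_m=F(\lambda_m)$ has degree $pq^{m-2}$ over $K$.
Lemma~\ref{lem:lift}, applied to $L/F(\lambda_2)$, gives $w$ with
$\theta_n(w)=\lambda_{n+2}$ for all $n\in\Z$. The element $x=w\Fr^2(w)$ has
$\theta_n(x)=\lambda_{n+2}\lambda_n$, so it lies in $\ACD$. But
$v(\bar x)=(1+q^2)v(\lambda_2)$ is not a multiple of $v(t)=p\,v(\lambda_2)$.
\end{example}

\begin{example}\label{ex:cusp}
\emph{For a $\varphi$-iterate extension, $\ACD$ need not be a power series ring.} Take
$K=F=\Q_2(\pi)$ with $\pi^3=2$, and let $\varphi(x)=x^2+\pi x(x^2-\pi)$ and $\pi_0=\pi$,
so that $\pi_1^2=\pi$. The different of $P_n/P_{n-1}$ is generated by
$\varphi'(\pi_n)=2\pi_n+3\pi\pi_n^2-\pi^2$. This quadratic extension therefore has level
$6$ for $n=1$, and level $2^n+1$ for $n\ge2$. Composing Herbrand functions, one finds
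that $L/K$ is strictly APF with upper breaks $5,6,\frac{13}2,\frac{15}2,\dots$, and that
for $n\ge2$ the breaks of $P_n/K$ are the first $n$ of these. So $K_{n+1}=P_n$ for
$n\ge2$, whereas $K_2$ has break $5$ and differs from $P_1$. Consequently
$\ALK=\cO_K\ps{w}$, while
\[
\ACD=\{f(w): f\in\cO_K\ps{X},\ f(\pi_1)\in K\}=\cO_K+(w^2-\pi)\,\cO_K\ps{w}.
\]
The latter ring is not integrally closed.
\end{example}

\end{document}
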